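\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\ML}{\mathcal{L}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title[Vanishing for log Fano threefolds]{A vanishing theorem for log Fano threefolds in characteristic $p>67$}
\author{Claude}
\date{Autonomous unpublished manuscript}
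\subjclass[2020]{14E30, 14F17, 14G17, 14J45}
\keywords{log Fano threefolds, vanishing theorems, inseparable covers, positive characteristic}

\begin{document}

\begin{abstract}
We prove that the structure sheaf of a klt log Fano threefold over a perfect field of characteristic $p>67$ has no higher cohomology. In this range, the vanishing of higher direct images for threefold log Fano contractions therefore holds with no assumption on the base. Over a point it was previously known only above an unspecified characteristic. We also deduce the remaining case of the base point free theorem for klt threefolds when $p>67$.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic $0$, the Kawamata--Viehweg vanishing theorem gives $\mathbf Rf_*\MO_X\simeq\MO_Z$ for every log Fano contraction $f\colon X\to Z$. Bernasconi proved this for threefolds in characteristic $p>5$, provided that $\dim Z\geq1$ \cite[Theorem 1.2]{Ber20}. His method restricts to a surface lying over a closed point of $Z$. It has been developed further in \cite{BK23, Bhu25, Jia25}, but it needs a base of positive dimension.

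Less is known when $Z$ is a point. The vanishing of $H^i(X,\MO_X)$ for $i>0$ holds for smooth Fano threefolds \cite{SB97} and, if $p>5$, for smooth weak Fano threefolds \cite{KT26}. For klt log Fano threefolds and $p>5$ the analogous statement holds for $W\MO_{X,\Q}$ \cite{GNT19}. Recently Jiang proved the full Kawamata--Viehweg vanishing theorem on threefolds of Fano type for $p$ larger than an absolute constant \cite[Theorem 1.3]{Jia26}. That theorem rests on boundedness results, which he credits in part to J.~Liu, and it gives no value for the constant.

In this paper we remove the hypothesis $\dim Z\geq 1$ in an explicit range of characteristics, without using boundedness. Most of the work goes into the following case.

\begin{thm}[See Section \ref{s-fano}]\label{t-terminal}
Let $X$ be a $\Q$-factorial terminal Fano threefold of Picard number one over an algebraically closed field of characteristic $p>67$. Then
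\begin{enumerate}
\item $H^i(X,\MO_X)=0$ for $i>0$;
\item $H^1(X,\MO_X(-D))=0$ for every Weil divisor $D$ such that $K_X+D$ is nef.
\end{enumerate}
\end{thm}

The proof combines the inseparable covers of Ekedahl \cite{Eke87} (compare \cite{SB97}) with the tools of Kawamata's work on $\Q$-Fano threefolds \cite{Kaw92}: Reid's Riemann--Roch formula, Bogomolov's inequality and bend-and-break. Let $q$ be the supremum of the numbers $\iota$ such that $K_Y\equiv\iota\,\pi^*K_X$ for a purely inseparable cover $\pi\colon Y\to X$. If $H^2(X,\MO_X)\neq0$, we find a number $\lambda\geq1$ with
\[
1+(p-1)\lambda\leq q<24\chi(\MO_X)+22.3,\qquad \chi(\MO_X)\leq2\lambda .
\]
These inequalities are incompatible for $p\geq71$. Together with the MMP and an analysis of conic bundles, this gives our main result.

\begin{thm}\label{t-main}
Let $k$ be a perfect field of characteristic $p>67$, and let $f\colon X\to Z$ be a projective contraction of normal quasi-projective $k$-varieties, with $Z$ of any dimension. Assume that for some effective $\Q$-divisor $\Delta$
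\begin{enumerate}
\item $(X,\Delta)$ is a three-dimensional klt pair;
\item $-(K_X+\Delta)$ is $f$-nef and $f$-big.
\end{enumerate}
Then $\MO_Z\to\mathbf Rf_*\MO_X$ is an isomorphism. If $\dim Z=0$, then moreover every numerically trivial line bundle on $X$ is trivial.
\end{thm}

The last assertion is the case left out of the base point free theorem in \cite[Corollary 1.5]{ABL22}.

\begin{cor}\label{c-bpf}
Let $k$ be a perfect field of characteristic $p>67$. Let $(X,\Delta)$ be a three-dimensional klt pair and $f\colon X\to Z$ a projective contraction of normal quasi-projective $k$-varieties. If $L$ is an $f$-nef Cartier divisor and $L-(K_X+\Delta)$ is $f$-nef and $f$-big, then $mL$ is $f$-free for all $m\gg0$.
\end{cor}

The bound $p>5$ of \cite{Ber20} cannot be kept when $\dim Z=0$: Section \ref{s-example} records a counterexample for $p=7$. We do not expect $67$ to be optimal. The primes $11\leq p\leq 67$ are not decided here.

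\section{Preliminaries}

\subsection{Notation}
Unless otherwise stated, $k$ is an uncountable algebraically closed field of characteristic $p\geq71$. We follow \cite{Kol13} for singularities of pairs, and use resolution of singularities \cite{CP08} and the MMP \cite{Bir16, BW17} for threefolds. Klt threefolds have rational singularities, and divisorial sheaves on $\Q$-factorial klt threefolds are Cohen--Macaulay \cite[Corollary 1.3]{ABL22}. A projective variety $X$ is \emph{of Fano type} if $-(K_X+\Delta)$ is ample for some klt pair $(X,\Delta)$. Threefolds of Fano type are rationally chain connected \cite{GNT19}. We write $\Fr$ for the Frobenius morphism and $\Omega_Y$ for the sheaf of reflexive $1$-forms over $k$.

\subsection{Inseparable covers and rational curves}
Let $Y$ be normal and let $\ML\subset\Omega_Y$ be the saturated subsheaf spanned by differentials $dg_i$ of rational functions. Let $\pi\colon Y'\to Y$ be the normalisation in the field generated by the $g_i^{1/p}$. Then $k(Y')^p=\{g\mid dg\in\ML\}$ and
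\begin{equation}\label{e-cover}
K_{Y'}\sim_\Q\pi^*\bigl(K_Y-(1-\tfrac1p)\det\ML\bigr).
\end{equation}
A saturated subsheaf arises in this way if and only if its annihilator in $T_Y$ is closed under Lie brackets and $p$-th powers. See \cite{Eke87} for these facts.

We use the sharp form of the theorem of Miyaoka and Mori.

\begin{thm}[\cite{JLR25}]\label{t-bb}
Let $Y$ be a projective variety over an algebraically closed field and $M$ a nef $\Q$-Cartier divisor. Let $\Gamma$ be an irreducible curve in the smooth locus with $K_Y\cdot\Gamma<0$. Then every point of $\Gamma$ lies on a rational curve $C$ with
$M\cdot C\leq(\dim Y+1)\,M\cdot\Gamma/(-K_Y\cdot\Gamma)$.
\end{thm}

We always take for $\Gamma$ a general complete intersection curve, and so obtain rational curves through general points.

Let $G$ be a normal projective variety over a field $F=H^0(G,\MO_G)$. We denote by $\overline G$ the normalisation of $(G\times_F\overline F)_{\rm red}$. By \cite{PW22, JW21},
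\begin{equation}\label{e-bc}
K_{\overline G}+(p-1)C\sim K_G|_{\overline G}\quad\text{for an effective Weil divisor }C.
\end{equation}
In our range of characteristics, regular curves of genus at most one and regular del Pezzo surfaces are smooth over $F$ (see \cite{PW22, BT22}).

\begin{lem}\label{l-adj}
Let $Y$ be a normal $\Q$-factorial projective threefold. Let $t_1,\dots,t_c\in k(Y)$, $c\in\{1,2\}$, be algebraically independent, with polar divisors $M_i$. Let $G$ be the normalisation of the closure of $\{t_i=T_i\text{ for all }i\}$ in $Y\times_kk(T_1,\dots,T_c)$. Then $G$ has function field $k(Y)$ and
\[K_G+B\sim_\Q\bigl(K_Y+\textstyle\sum M_i\bigr)|_G\quad\text{with }B\geq0 .\]
The same formula holds on $\overline G$.
\end{lem}

\begin{proof}
The prime divisor $\{t_1=T_1\}$ is linearly equivalent to $M_1$, and the different is effective \cite[4.2--4.5]{Kol13}. For $c=2$ repeat the argument on the resulting normal surface, where $M_2$ is $\Q$-linearly equivalent to $\{t_2=T_2\}$ plus an effective divisor. For $\overline G$ use \eqref{e-bc}.
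\end{proof}

We call $G$ the \emph{generic fibre} of $(t_1,\dots,t_c)$.

\subsection{Terminal singularities}
We need a part of the classification of Mori and Reid \cite{Mor85, Rei87}, including indices divisible by $p$. We reduce it to the complex case. Riemann--Roch contributions of such points are also computed in \cite{Jia26}.

Let $X$ be a $\Q$-factorial terminal threefold and $A=-K_X$. The singular points of $X$ are isolated. Let $P$ be one at which $A$ has Cartier index $r>1$. Set $S=\bigoplus_{m\in\Z}\MO_{X,P}(mA)$, and let $u\in S$ be a unit of degree $r$. The homogeneous non-units generate an ideal $\mathfrak M$ with $S/\mathfrak M=k[u^{\pm1}]$.

\begin{prop}\label{p-term}
\'Etale locally on $X$, the ring $S$ is a hypersurface $f=0$ in homogeneous variables $x_1,\dots,x_4,u^{\pm1}$, where $\mathfrak M=(x_1,\dots,x_4)$, and
\[(\deg x_1,\dots,\deg x_4;\deg f)\equiv(a,-a,1,e;e)\pmod r,\qquad \gcd(a,r)=1 .\]
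For $0<j<r$, give $x_i$ the weight $w_i\in(0,1]$ congruent to $j\deg x_i/r$ modulo $\Z$, and give $u$ the weight $0$. Then the least weight of a monomial of $f$ is $w(f)=w_4$.
\end{prop}

\begin{proof}
\step1 The fourfold $U=\Spec S$ is Cohen--Macaulay, and it is a $\mathbb G_m$-torsor over $X$ away from $P$. There, let $s$ be a local generator of $\MO_X(A)$ and $\alpha$ the dual $3$-form. The forms $s\,\alpha\wedge\dlog s$ glue to a generator $\theta$ of $\omega_U$ of degree one.

Let $E'$ be a divisor over $U$ whose centre lies over $P$. Then $\ord_{E'}$ restricts on $k(X)$ to $c\ord_E$, with $c\geq1$ and $E$ exceptional over $P$. The form $\theta^r/u$ is a generator of $\MO_X(rK_X)$ times $(\dlog s)^r$. A form with a logarithmic pole along $E$ has at most a logarithmic pole along $E'$, and so does $\dlog s$. Hence
\begin{equation}\label{e-logord}
1+\ord_{E'}\theta-\tfrac1r\ord_{E'}u\ \geq\ c\,(1+a(E,X))\ >\ 1 .
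\end{equation}
The same estimate holds for $\theta\wedge\dlog\tau$ and any divisorial valuation of $k(U)(\tau)$ centred at $P$ on $X$.

\step2 Let $(R,\m)$ be the three-dimensional Gorenstein local ring $S_{\mathfrak M}$. By \eqref{e-logord} it is terminal, hence pseudo-rational. By the Brian\c con--Skoda theorem \cite{LT81}, $\m^3$ is contained in a minimal reduction $J$ of $\m$. Suppose that $R$ has multiplicity $n\geq3$. Then $R/J$ has Hilbert function $(1,n-2,1)$, so $R$ has embedding dimension $n+1$. By Sally's theorem \cite{Sal80}, $\mathrm{gr}_\m R$ is Gorenstein, and its $a$-invariant is $2-3=-1$. So the extended Rees algebra is Gorenstein with canonical module generated in degree $0$. Thus $\theta$ generates the dualising sheaf of the blow-up of $\m$. Normalising gives an exceptional divisor of discrepancy $\leq0$, a contradiction.

So $n\leq2$ and $\mathfrak M$ has four homogeneous generators, which gives the hypersurface presentation. If $R$ is regular we take $f=x_4$. Put $a_i=\deg x_i$ and $e=\deg f$. After multiplying $f$ by a power of $u$, we have $\sum a_i-e=1$ and $\theta=\Res(dx_1\cdots dx_4\dlog u/f)$ up to a unit of degree $0$.

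\step3 We claim that for every integer $j$ and all positive $w_i\equiv ja_i/r \pmod \Z$,
\begin{equation}\label{e-reid}
\textstyle\sum w_i-w(f)>1 .
\end{equation}
Call the left side $\beta$. Substitute $x_i=\tau^{w_i-ja_i/r}y_i$ and $u=\tau^{-j}u'$. Then $f=\tau^{w(f)-je/r}\tilde f$, where $\tau$ does not divide $\tilde f$. The hypersurface $\tilde f=0$ has function field $k(U)(\tau)$, and its divisor $\tau=0$ is non-empty and maps to $P$. If $\theta'$ is the residue generator of its dualising sheaf, then $\theta\wedge\dlog\tau=\tau^{\beta-1-j/r}\theta'$ up to a unit. Let $E'$ be a component of $\tau=0$ on the normalisation. As $\ord_{E'}\theta'\leq0$, \eqref{e-logord} gives $(\beta-1)\ord_{E'}\tau>0$.

\step4 Let $l$ be a prime dividing $r$. Since $A$ is Cartier away from $P$, the $x_i$ with $l\nmid a_i$ generate an $\mathfrak M$-primary ideal. So at most one $a_i$ is divisible by $l$, and in that case $f$ contains a pure power of $x_i$, up to powers of $u$.

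Let $\mu_r$ act on $\mathbb C^4$ with weights $a_i$. Let $g$ be a general combination of all non-constant monomials of weight $e$ up to a large degree. Near the origin, $V=\{g=0\}$ is smooth and the action on it is free, except at the origin. Since $g$ is non-degenerate for its Newton polyhedron, $V/\mu_r$ has a toric resolution. Every divisor on it over the origin has log discrepancy $\sum w_i-w(g)$ for some $w$ as in Step 3. As $w(g)\leq w(f)$, the singularity $V/\mu_r$ is terminal. By Mori's classification, or by the terminal lemma if $V$ is smooth (see \cite{Mor85} and \cite[5.2 and 6.1]{Rei87}), the weights are $(a,-a,b,e;e)$ up to order, with $a$ prime to $r$. The relation $\sum a_i-e=1$ gives $b\equiv1$.

For the weights in the statement we have $w_1+w_2=1$, so \eqref{e-reid} gives $0<w(f)<1+w_4$. Since $w(f)\equiv w_4\pmod\Z$, we get $w(f)=w_4$.
\end{proof}

\subsection{$K$-trivial surfaces over function fields}
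The next statement is used to control pencils. It fails in small characteristic; see \cite{WZ26} for examples and related results.

\begin{prop}\label{p-cy}
Let $F$ be a separable closure of $k(t)$. Let $S$ be a regular projective surface with $H^0(S,\MO_S)=F$ and $K_S\equiv0$. Then $S\times_F\overline F$ is normal and has canonical singularities.
\end{prop}

\begin{proof}
The finite extensions of $F$ are the fields $F^{1/p^j}$, and $S$ is geometrically integral by MacLane's criterion. An effective divisor $G$ satisfies $G^2=-2\chi(\MO_G)$. So self-intersections are even. A curve of negative square is a projective line over an extension of some degree $\kappa$, and has square $-2\kappa$. We call it a $(-2)$-curve.

The surface $S$ is smooth over $F$ exactly where the section $dt$ of $\Omega_{S/k}$ does not vanish. Let $D$ be the divisor of zeros of $dt$. Put $F_1=F(t^{1/p})$ and let $\pi\colon S'\to S$ be the normalisation of $S\times_FF_1$. We compute degrees on $S'$ over $F_1$, so that $\pi^*$ preserves intersection numbers. The surface $S'$ is $\Q$-factorial, and $K_{S'}\equiv-(1-\frac1p)\pi^*D$ by \eqref{e-cover}. In Steps 1--3 we assume $D\neq0$ and reach a contradiction.

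\step1 The surface $S'$ has no fibration in rational curves: it would descend to a fibration of $S$ with generic fibre of genus one, hence smooth. So the $K_{S'}$-MMP \cite{Tan18} ends with a surface $T$ of Picard number one with $-K_T$ ample. For a divisor $G$ on $S$, let $G_T$ be the image of $\pi^*G$. We claim that
\begin{equation}\label{e-small}
D_T^2<p .
\end{equation}
Let $W\to T$ be the minimal resolution, and write $K_W+B$ for the pull-back of $K_T$, with $B\geq0$. Then $W$ maps birationally to $\PP^2_{F_1}$ or to a conic bundle. In the first case a general line gives $K_T^2\leq9$.

In the second case let $C\simeq\PP^1_{F_1}$ be a general fibre, and let $c$ be the square of its image on $T$. Its strict transform $C'$ on $S'$ has $C'^2>0$, since otherwise it would define a fibration. As $pC'$ is the pull-back of a Cartier divisor on $S$, its square is even and divisible by $p$. Thus $c\geq C'^2\geq2/p$. The curve $C$ meets some exceptional curve $E$ of $W\to T$. Write $E^2=-n\,h^0(\MO_E)$. Then $c\geq1/n$, and the coefficient of $E$ in $B$ is at least $1-2/n$. Hence $-K_T\cdot C\leq\min(2,1+2c)$, and
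\[K_T^2=(K_T\cdot C)^2/c\leq\max\bigl(8,(p+4)^2/(2p)\bigr).\]
In both cases \eqref{e-small} follows.

\step2 Choose a component $D_1$ of $D$ that is not contracted to a point of $T$. In the union of $D_1$ and the contracted curves, let $I$ be the connected component containing $D_1$. Its other components are $(-2)$-curves with negative definite intersection matrix, while $I$ supports a divisor of positive square. Every $\Q$-divisor $G$ supported on $I$ in which $D_1$ has coefficient one satisfies $G^2\leq(D_1)_T^2<p$.

Since $dt$ vanishes on $D_1$, the function $t$ is a $p$-th power there. So the field of constants of the normalisation of $D_1$ has degree $\kappa\geq p$ over $F$. Also $D_1^2$ is divisible by $\kappa$ and is at least $-2\kappa$, so $D_1^2\in\{-2\kappa,0\}$. Every other component of $I$ has the same field of constants. Indeed, two adjacent $(-2)$-curves with different fields are not negative definite. And a $(-2)$-curve $\Gamma$ meeting $D_1$ with a different field would give $\max_y(D_1+y\Gamma)^2\geq-2\kappa+p\kappa/2\geq p$.

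Every point $Q\in I$ has degree divisible by $\kappa$. This is clear on the $(-2)$-curves. If $Q$ has multiplicity $m$ on $D_1$, then $\kappa$ divides $m\deg Q$, while the genus formula gives $\binom m2\deg Q\leq\kappa$. So $m\leq3$, and $\kappa$ divides $\deg Q$.

Now $I^2$ is divisible by $\kappa$ and less than $p$, so $\chi(\MO_I)\geq0$. Dividing the genus formula by $\kappa$, we find the same two possibilities as over an algebraically closed field. Either $I$ is a normal crossing tree of $(-2)$-curves, or it consists of a curve $N_0$ of Kodaira type $\mathrm I_n$, II, III or IV with such trees attached transversally at regular points. In the first case $I$ contains an extended Dynkin diagram, and we let $N_0$ be its primitive isotropic divisor. In both cases $N_0$ is nef with $N_0^2=0$, and it meets a further $(-2)$-curve $\Gamma\subset I$. The divisor $N=N_0+\frac12\Gamma$ is nef and $N^2\geq p/2$. Its support contains $D_1$. After at most three blow-ups its pull-back, still denoted by $N$, has simple normal crossing support $J$ and coefficients at most $6$.

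\step3 The $p$-th roots of $t$ on the components of $J$ glue to a function on $J$. For local lifts $\tilde u$ of this function, the elements $t-\tilde u^p$ glue to a section $g$ of $\MO/\MO(-pJ)$. For each component $E$ of $J$ put $\rho_E=\min(p,\ord_E(t-\tilde u^p))$, and let $R=\sum\rho_EE$. If $\rho_E<p$, then $g$ induces a non-zero section of $\MO_E(-R)$, so $R\cdot E\leq0$.

Let $\gamma>0$ be maximal with $R'=R-\gamma N\geq0$. Suppose that $\rho_E<p$ for all $E\not\subset R'$. For such $E$ we have $0\geq\gamma N\cdot E+R'\cdot E$, so $E$ is disjoint from $R'$ and $N\cdot E=0$. Since $J$ is connected, this gives $R'=0$ and $N^2=0$, which is false. Hence $\gamma\geq p/6$. The coefficient of $D_1$ in $D$ is at least $\max(1,\rho_{D_1}-1)\geq\rho_{D_1}/2$. Therefore $D_T\geq\frac p{12}N_T$ and $D_T^2\geq p^3/288$, contradicting \eqref{e-small}.

\step4 So $D=0$, and $S\times_F\overline F=\overline S$ is normal. Let $h\colon Z\to\overline S$ be the minimal resolution and write $K_Z+B=h^*K_{\overline S}$. Suppose that $B\neq0$. Then $Z$ is ruled and $B$ has a horizontal component. The exceptional curves of $h$ are rational, being purely inseparable over exceptional divisors of the regular surface $S$. So $Z$ is rational. As $\chi(\MO_{\overline S})\leq2$, the sheaf $R^1h_*\MO_Z$ has length at most one. By duality so does $\omega_{\overline S}/h_*\omega_Z$. Hence every function $\varphi$ vanishing at a non-canonical point satisfies
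\begin{equation}\label{e-pg}
\ord_{\overline E}\varphi+a(\overline E,\overline S)\geq0
\end{equation}
for all divisors $\overline E$ over that point.

Let $Q\in S$ be the image of such a point. Since $dt$ vanishes at $Q$, we can write $t=u^p+g$ with $g\in\m_Q^2$. Locally $\overline S$ is the hypersurface $(u-t^{1/p})^p+g=0$ in a smooth threefold. If the quadratic part of $g$ were non-degenerate, the point would be of type $A_n$. So $g\in(y^2)+\m_Q^3$ for suitable parameters $x,y$.

Let $E$ be the divisor given by the weights $(2,3)$, on a regular model of $S$. It has discrepancy $4$, and the order $m$ of $dt$ along it satisfies $6\leq\ord_Eg\leq m+1$. After base change to $F_1$, the conductor of this model is $1-\frac1p$ times the pull-back of the divisor of $dt$: both are exceptional, and they are numerically equivalent by \eqref{e-cover}. Further base change can only lower discrepancies. Let $\overline E$ lie over $E$ with ramification index $e$, and take $\varphi=t^{1/p}-u$, so that $\varphi^p=g$. Then
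\[\ord_{\overline E}\varphi+a(\overline E,\overline S)\leq e\bigl(\tfrac{m+1}p+4-(1-\tfrac1p)m\bigr)\leq e\bigl(\tfrac{11}p-1\bigr)<0,\]
contradicting \eqref{e-pg}.
\end{proof}

\section{A vanishing theorem for terminal Fano threefolds}\label{s-fano}

Let $X$ be as in Theorem \ref{t-terminal}. Put $A=-K_X$ and $v=A^3$. Let $r_P$ be the Cartier index of $A$ at $P$, and let
\[\Theta=\{\zeta\in\mathbb C\setminus\{1\}\mid \zeta^{r_P}=1\text{ for some }P\in X\}.\]
We compute $A\cdot c_2$ on a resolution that is an isomorphism over the smooth locus.

A \emph{cover} is the normalisation $Y$ of $X$ in a finite purely inseparable extension of $k(X)$. It is $\Q$-factorial of Picard number one. We write $A$ also for its pull-back, and define the degree of a divisor on $Y$ by $D\equiv(\deg D)A$. The \emph{index} of $Y$ is $\iota(Y)=\deg(-K_Y)$. Let $q=\sup_Y\iota(Y)$. By Theorem \ref{t-bb}, a general point of $X$ lies on a curve $C$ with $A\cdot C\leq4/\iota(Y)$ whenever $\iota(Y)>0$. The numbers $A\cdot C$ have bounded denominators. So $q$ is finite, and a general point lies on a curve with
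\begin{equation}\label{e-curves}
A\cdot C\leq4/q .
\end{equation}

\subsection{Riemann--Roch}

\begin{lem}\label{l-rr}
\begin{enumerate}
\item For a cover $Y$ and a Weil divisor $D$ on it, the function $m\mapsto\chi(Y,\MO_Y(D+mA))$ on $\Z$ is the sum of a polynomial of degree three and a combination $\sum_{\zeta\in\Theta}c_\zeta\zeta^m$.
\item $24\chi(\MO_X)\geq A\cdot c_2+\sum_P(r_P-1/r_P)\geq A\cdot c_2+|\Theta|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $R=\bigoplus_{m\geq0}H^0(X,mA)$ and $M=\bigoplus_{m\geq0}H^0(Y,D+mA)$. Our function is the Hilbert quasi-polynomial of the finite $R$-module $M$, so it is determined by the poles of the Hilbert series $H_M(t)$. Let $\zeta$ have order $n>1$. Let $I\subset R$ be the ideal generated by the homogeneous elements of degree not divisible by $n$, and choose generators of this kind, of degrees $d_i$. Then $H_M(t)\prod(1-t^{d_i})$ is the alternating sum of the Hilbert series of the Koszul homology of $M$. This homology is supported on $V(I)$, which consists of the vertex and the rays over the points $P$ with $n\mid r_P$. So $H_M$ has at most a simple pole at $\zeta^{-1}$, and none if $\zeta\notin\Theta$.

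(2) Take $M=R$. The number $c_\zeta=\lim_{t\to\zeta^{-1}}(1-\zeta t)H_R(t)$ is a sum of contributions of the rays. Each can be computed in the ring $S$ of Proposition \ref{p-term}. It does not depend on the chosen generators of $IS$, since a redundant generator multiplies both sides of the Koszul identity by the same factor.

If $n\mid e$, then $IS$ is generated by the regular sequence $x_1,x_2,x_3$. The quotient is free over $k[u^{\pm1}]$ of some rank $l\geq1$, and lives in degrees divisible by $n$. If $n\nmid e$, we use $x_1,\dots,x_4$. The homology is $k[u^{\pm1}]$ and its shift by $e$, so the factor $1-t^e$ cancels, and we put $l=1$. In both cases $P$ contributes
\[\frac{l}{r_P\,|1-\zeta^a|^2\,(1-\zeta^{-1})}.\]
Restricting to a general ample surface shows that the polynomial part of $\chi(mA)$ is $\frac1{12}m(m+1)(2m+1)v+\frac1{12}mA\cdot c_2$, up to a constant. By Serre duality $\chi(-A)=-\chi(\MO_X)$. Comparing $m=0$ and $m=-1$ gives
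\[24\chi(\MO_X)=A\cdot c_2+12\sum_\zeta c_\zeta(1-\zeta^{-1}).\]
We conclude by the identity $\sum_{\zeta^r=1,\,\zeta\neq1}|1-\zeta|^{-2}=(r^2-1)/12$.
\end{proof}

\subsection{Bounding the index}

\begin{lem}\label{l-form}
Let $D$ be a Weil divisor of positive degree on a cover $Y$. Suppose that $H^1(Y,-D)\neq0$ or $H^2(Y,K_Y+D)\neq0$. Then some $dg\neq0$ spans a saturated subsheaf of $\Omega_Y$ of degree at least $p\deg D$. In particular $q\geq\iota(Y)+(p-1)\deg D$.
\end{lem}

\begin{proof}
Both groups vanish when $D$ is replaced by $p^eD$ with $e\gg0$, by the lemma of Enriques--Severi--Zariski and by Serre vanishing. So we may assume that the group in question vanishes for $pD$. On the smooth locus $Y^\circ$ put $\mathcal B=\Fr_*\MO(-pD)/\MO(-D)$. It embeds by $d$ in $\Fr_*(\Omega(-pD))$, so it suffices to show that $H^0(Y^\circ,\mathcal B)\neq0$.

In the first case this follows from the long exact sequence of $\MO_Y(-D)\to\Fr_*\MO_Y(-pD)$, whose cokernel is torsion-free. In the second case consider the trace $\Fr_*\MO_Y(K_Y+pD)\to\MO_Y(K_Y+D)$. Its cokernel is supported in dimension at most one. So its kernel $\mathcal K$ has $H^3(Y,\mathcal K)\neq0$, and the dual of this group is $\operatorname{Hom}(\mathcal K,\omega_Y)=H^0(Y^\circ,\mathcal B)$. The last assertion follows from \eqref{e-cover}.
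\end{proof}

The next proof adapts the classical bound on the index of a Fano manifold by the roots of its Hilbert polynomial.

\begin{lem}\label{l-roots}
We have $q\leq|\Theta|+4+\frac1{p-1}$.
\end{lem}

\begin{proof}
Let $Y$ be a cover with $\iota(Y)>q-1$, and let $m$ be an integer with $1\leq m\leq\iota(Y)-\frac1{p-1}$. The groups $H^0$ and $H^3$ of $\MO_Y(K_Y+mA)$ vanish for degree reasons. The groups $H^1$ and $H^2$ vanish by Lemma \ref{l-form}, applied to $D=-K_Y-mA$ and $D=mA$. By Lemma \ref{l-rr}(1), the non-zero function $\chi(Y,K_Y+mA)$ satisfies a linear recurrence of order $|\Theta|+4$ with non-zero extreme coefficients. So it has at most $|\Theta|+3$ consecutive zeros, and $\iota(Y)<|\Theta|+4+\frac1{p-1}$.
\end{proof}

\begin{lem}\label{l-vol}
Let $0<d<\frac12$, and suppose that the curves $C$ with $A\cdot C\leq d$ cover an open subset of $X$. Then $v\leq d^2/(1-d)$.
\end{lem}

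\begin{proof}
Pull back $A$ to the normalisation of such a curve. Let $y$ run through the points where the coefficient is not an integer. Each $y$ maps to a point $P_y$ of index $r_y>1$, and the fractional part of the coefficient is $b_y=j_y/r_y$. As $k$ is uncountable, there is a Zariski dense set of curves with the same degree and the same data $(P_y,j_y)$. We may assume that this degree is $d$. Then $b=\sum b_y$ is congruent to $d$ modulo $\Z$, so $b\geq d$.

Consider the weights $w$ of Proposition \ref{p-term} for $(P_y,j_y)$. The order of $x_i$ along the curve at $y$ is positive, and it is infinite or congruent to $w_i$. So a function of weight at least $T$ at $P_y$ vanishes to order at least $T$ at $y$. The ideal of such functions has colength $\alpha_yT^3/6+o(T^3)$, where
\[\alpha_y=\frac{w(f)}{r_yw_1w_2w_3w_4}=\frac1{r_yw_1w_2b_y}\leq\frac1{b_y(1-1/r_y)} .\]
Let $t_y\geq0$ with $\sum t_y=d$. If $v>\sum\alpha_yt_y^3$, then for large divisible $l$ some member of $|lA|$ has weight greater than $lt_y$ for every $y$. It would contain all our curves, which is impossible. So $v\leq\sum\alpha_yt_y^3$.

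Suppose that some $b_y\geq d$. Since also $b_y\geq1/r_y$, we have $b_y(1-1/r_y)\geq d(1-d)$, and we take $t_y=d$. Otherwise $1/r_y<d$ for all $y$. Taking $t_y=db_y/b$ gives
\[v\leq\frac{d^3\sum b_y^2}{(1-d)b^3}\leq\frac{d^2}{1-d}.\qedhere\]
\end{proof}

\begin{prop}\label{p-upper}
If $\Omega_X$ has a subsheaf of rank one and degree at least $p$, then
\[p\leq q<24\chi(\MO_X)+22.3 .\]
\end{prop}

\begin{proof}
Let $\mu_1\geq\mu_2\geq\mu_3$ be the Harder--Narasimhan slopes of $\Omega_X$, measured by $\deg$. Their sum is $-1$, and $\mu_1\geq p$. Let $\ML$ be the part of the filtration with positive slopes, $\mu^+$ its degree, and $\MF\subset T_X$ its annihilator. The slopes of $\MF$ are non-negative and those of $T_X/\MF$ are negative. So $\MF$ is closed under brackets.

The slopes of $\Fr^*\MF$ are also non-negative. This is clear unless $\MF$ is semistable of rank two. In that case the canonical connection shows that the two slopes of $\Fr^*\MF$ differ by at most $\mu_1$, while their sum is $p(1+\mu_1)$. So $\MF$ is closed under $p$-th powers, and \eqref{e-cover} gives
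\[q\geq1+(1-\tfrac1p)\mu^+\geq p .\]

We now use three results of Langer \cite[Theorem 2.7, Proposition 2.9, Theorem 3.2]{Lan04} on the resolution, polarised by $A$. First, some Frobenius pull-back of $\Omega_X$ has strongly semistable Harder--Narasimhan factors. Let $\nu_1\geq\nu_2\geq\nu_3$ be their slopes, normalised to have sum $-1$. Second, $\nu_1-\mu_1$ and $\mu_3-\nu_3$ are at most $2\nu_1/p$. As $\mu_1\leq\mu^+$ and $\mu_3\geq-1-\mu^+$, all $\nu_i$ lie in $[-1-\Lambda,\Lambda]$, where
\[\Lambda=\frac{p\mu^+}{p-2}\leq\frac{p^2(q-1)}{(p-1)(p-2)}<1.044\,(q-1).\]
Third, Bogomolov's inequality holds for each factor. Since $\rho(X)=1$, this gives
\[A\cdot c_2\geq v\sum_{i<j}\nu_i\nu_j=\frac v2\Bigl(1-\sum\nu_i^2\Bigr)\geq-\Lambda(\Lambda+1)v .\]
By \eqref{e-curves} and Lemma \ref{l-vol}, $v\leq16/(q(q-4))$. As $q\geq71$, we obtain
\[-A\cdot c_2\leq16\cdot1.044^2\cdot\frac{q-1}{q-4}<18.25 .\]
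We conclude by Lemmas \ref{l-rr}(2) and \ref{l-roots}.
\end{proof}

\subsection{Bounding the second cohomology}

\begin{prop}\label{p-lower}
If $H^2(X,\MO_X)\neq0$, there is a number $\lambda\geq1$ such that
\[q\geq1+(p-1)\lambda\qquad\text{and}\qquad h^2(X,\MO_X)\leq2\lambda-1 .\]
\end{prop}

\begin{proof}
For $e\geq1$ let $W_e$ be the kernel of $\Fr\colon H^1(X,p^{e-1}K_X)\to H^1(X,p^eK_X)$. Then
\[h^2(X,\MO_X)=h^1(X,K_X)\leq\textstyle\sum_e\dim W_e .\]
As in Lemma \ref{l-form}, $W_e$ is identified with a space of sections of $\Omega_X(p^eK_X)$. Near every point of $X$, each of them is $dg$ for a local section $g$ of $\MO_X(p^eK_X)$. Since $X$ is terminal, $g$ stays regular on every resolution. So the elements of $W_e$ are regular sections of $\Omega\otimes\omega^{p^e}$ on every regular model of $k(X)$.

Let $\ML\subset\Omega_X$ be the saturated subsheaf spanned by all the $W_e$, and write $\deg\ML=p\lambda$. Then $\lambda\geq\operatorname{rk}\ML$, and the rank is one or two. Let $Y$ be the cover defined by $\ML$. Its index is $\iota=1+(p-1)\lambda$, which proves the first inequality. Put
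\[\sigma=\frac{\iota+3}{3p+1}.\]

\step1 \emph{The field $k(X)$ is not the function field of a regular conic or a regular del Pezzo surface $G$ over an intermediate field $F=H^0(G,\MO_G)$.}

Such a $G$ is smooth, and $\overline G$ is covered by free rational curves. The sheaf $\Omega_{G/k}$ is an extension of $\Omega_{G/F}$ by a trivial bundle. So $\Omega_{G/k}\otimes\omega_G^{p^e}$ has no sections on these curves, and every $W_e$ would vanish.

\step2 \emph{Two functions on $Y$ whose polar divisors have degree at most $\lambda$ are algebraically dependent.}

Suppose that $t_1,t_2$ are independent. Let $G_Y$ be their generic fibre on $Y$, and $G$ the generic fibre of $(t_1^p,t_2^p)$ on $X$. By Lemma \ref{l-adj}, $\overline G_Y\simeq\PP^1$ and $A\cdot\overline G_Y\leq2/(\iota-2\lambda)<2/((p-3)\lambda)$. The curve $\overline G$ is dominated by $\overline G_Y$, so it has the same two properties. By Lemma \ref{l-adj} on $X$,
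\[\deg K_G|_{\overline G}\leq2p\lambda\,A\cdot\overline G<\frac{4p}{p-3}<p-3 .\]
By \eqref{e-bc} this degree is $-2$. So $G$ is a conic, contrary to Step 1.

\step3 \emph{If $k(t')$ is algebraically closed in $k(Y)$ and $t'\notin k$, then the polar divisor of $t'$ has degree $s\geq\sigma$.}

Suppose that $s<\sigma$, that is, $3(ps-1)<\iota-s$. Let $t\in\{t',t'^p\}$ generate $k(t')\cap k(X)$. Its polar divisor on $X$ has degree $m\leq ps$. Let $G_Y$ be the generic fibre of $t'$ on $Y$, and let $S$ be the minimal resolution of the generic fibre of $t$ on $X$. By Lemma \ref{l-adj},
\[K_{\overline G_Y}+B'\equiv-(\iota-s)A,\qquad K_S+B\equiv(m-1)A,\qquad B,B'\geq0 .\]
By Theorem \ref{t-bb}, $\overline G_Y$ is covered by rational curves $C$ with $A\cdot C\leq3/(\iota-s)$. Their normalisations map to $S$ with $K_S\cdot C<1$, hence with $K_S\cdot C\leq0$.

By Step 1, the MMP for $S$ ends with a minimal model $S_0$. The divisor $K_{S_0}$ is semi-ample \cite{Tan20} and trivial on the curves $C$. It is therefore not big. It does not define a fibration over a curve either, because the general fibres would be smooth of genus one. So $K_{S_0}\equiv0$. By Proposition \ref{p-cy}, the minimal resolution $Z$ of $\overline S_0$ has $K_Z\equiv0$. Being covered by rational curves, $Z$ is a K3 or an Enriques surface. As K3 surfaces have no global $1$-forms \cite{RS76}, we have $H^0(Z,\Omega_Z\otimes\omega_Z^{p^e})=0$.

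It follows that all elements of all the $W_e$ are proportional to $dt$. Then $k(Y)=k(X)(t^{1/p})$, and $\overline G_Y$ is birational to $Z$. This is absurd, as $K_{\overline G_Y}\cdot A<0$.

\step4 \emph{Let $V\subset k(Y)$ be a $k$-subspace containing $1$, with poles bounded by an effective $\Q$-divisor of degree $y\leq\lambda$. Then $\dim V\leq1+\lfloor y/\sigma\rfloor$.}

We may assume that $V\neq k$. By Step 2, $V$ lies in the function field of a smooth projective curve $B$, algebraically closed in $k(Y)$. This curve is rational. Otherwise $X$ would map to a curve of positive genus, and the map would be a morphism on the smooth locus. Two general fibres would then be ample divisors meeting in a finite set. So $k(B)=k(t')$. The poles of $V$ on $B$ have total degree at least $\dim V-1$, and we conclude by Step 3.

\step5 Trivialise $\omega_X$ at the generic point, and choose a basis of $\ML$ of the form $dg_i$. Every element of $W_e$ is $dg$ for some $g\in k(Y)^p$, so its coordinates in this basis lie in $k(Y)^p$.

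Suppose that $\ML$ has rank one. Then $W_e$ is a linear system on $X$ of degree at most $p(\lambda-1)$, whose ratios are $p$-th powers on $Y$. Applying Step 4 to their roots gives
\[\dim W_e\leq1+\lfloor(\lambda-1)/\sigma\rfloor .\]
Suppose that $\ML$ has rank two. Its quotients of rank one have degree at least $p$, so its subsheaves of rank one have degree at most $p(\lambda-1)$. Fix $0\neq\eta\in W_e$. The kernel and the image of $\eta\wedge-$ on $W_e$ are linear systems of degree at most $p(\lambda-2)$, again with ratios in $k(Y)^p$. Hence
\[\dim W_e\leq2+2\lfloor(\lambda-2)/\sigma\rfloor .\]
In both cases $W_e=0$ for $p^{e-1}>\lambda$, and $\dim W_e\leq8$ because $\lambda<4\sigma$.

If $\lambda\geq p$, then $\sum\dim W_e\leq8(1+\log_p\lambda)\leq2\lambda-1$. If $\lambda<p$, only $W_1$ occurs. In rank one we have $\lambda-1<\sigma$ for $\lambda<\frac32$, and $\sigma\geq\frac12$ for $\lambda\geq\frac32$. In rank two we have $\lambda-2<\sigma$ for $2\leq\lambda<3$, and $\sigma\geq1$ for $\lambda\geq3$. In each case $\dim W_1\leq2\lambda-1$.
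\end{proof}

\begin{proof}[Proof of Theorem \ref{t-terminal}]
By duality $H^3(X,\MO_X)=0$. Suppose that $H^2(X,\MO_X)\neq0$, and take $\lambda$ from Proposition \ref{p-lower}. Then $\chi(\MO_X)\leq2\lambda$. By Lemma \ref{l-form} with $D=A$, Proposition \ref{p-upper} applies, and
\[1+70\lambda\leq q<48\lambda+22.3 .\]
This contradicts $\lambda\geq1$. So $H^2(X,\MO_X)=0$ and the Picard scheme of $X$ is smooth. It has dimension zero, as $X$ is rationally chain connected. Hence $H^1(X,\MO_X)=0$, which proves (1).

In (2) we have $\deg D\geq1$. If $H^1(X,-D)\neq0$, then Lemma \ref{l-form} and Proposition \ref{p-upper} give $p<24+22.3$, a contradiction.
\end{proof}

\section{Applications}

\subsection{Conic bundles of Fano type}
We first treat the Mori fibre spaces over a surface. The lattice argument in the next lemma is the one behind Shimada's bound $p\leq19$ for K3 surfaces with rational double points of total rank $21$ \cite{Shi04}.

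\begin{lem}\label{l-k3}
Let $S$ be a K3 or an Enriques surface, and let $g\colon S'\to S$ be a finite surjective morphism from a normal surface. Then $K_{S'}\cdot g^*h\geq0$ for every nef class $h$.
\end{lem}

\begin{proof}
After an \'etale base change, $S$ is a K3 surface. Suppose that the linear form $\phi(h)=K_{S'}\cdot g^*h$ is negative somewhere on the nef cone. Then it is negative on a class $h$ spanning an extremal ray.

Let $h'$ be an ample rational class near $h$. By Theorem \ref{t-bb} on $S'$, a very general point of $S$ lies on a rational curve $C$ with $h'\cdot C\leq3\deg g\cdot h'^2/|\phi(h')|$. There are no quasi-elliptic fibrations, so $C^2\geq2$, and $(h'\cdot C)^2\geq2h'^2$ by the Hodge index theorem. Thus $h'^2$ is bounded away from zero, and $h^2>0$.

Since $S$ is uniruled, it has Picard number $22$ by the argument of \cite{Shi74}. The discriminant group of its N\'eron--Severi lattice is then $(\Z/p)^{2j}$ with $j\geq1$ \cite{Art74}. Near $h$ the nef cone is polyhedral, with walls given by $(-2)$-curves. So $h^\perp$ contains a root lattice $R$ of rank $21$, and we may take $h$ integral. As $p>22$ does not divide the discriminant of $R$, the discriminant group of $R\oplus\Z h$ has cyclic $p$-part. The same then holds for any overlattice, a contradiction.
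\end{proof}

\begin{thm}\label{t-conic}
Let $X$ be a $\Q$-factorial terminal threefold of Fano type, and let $f\colon X\to Z$ be a Mori fibre space onto a surface. Then $Z$ is rational.
\end{thm}

\begin{proof}
The surface $Z$ is $\Q$-factorial and rationally chain connected, and it has rational singularities \cite[Corollary 1.4]{Ber20}. So it is not birationally ruled over a curve of positive genus. Suppose that it is not rational. Then its resolutions have pseudo-effective canonical class. Let $Z\to Z_1$ be the $K_Z$-MMP \cite{Tan18}, so that $K_{Z_1}$ is nef. Let $h$ be an ample divisor on $Z_1$, and put $\kappa=K_{Z_1}\cdot h\geq0$.

\step1 For divisors on $X$, write $D\cdot D'$ for their product with the pull-back of $h$. Put $\xi=f^*K_Z-K_X$. Outside finitely many points of $Z$, the map $f$ is a generically smooth conic bundle with smooth total space, and $-f_*(\xi^2)$ is its discriminant. So $\xi^2\leq0$.

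Choose a klt pair $(X,\Delta)$ with $H=-(K_X+\Delta)$ ample. Since $\xi\equiv H+\Delta+f^*K_Z$, some horizontal component $Y$ of $\Delta$ has $Y^2<0$. Let $n$ be its degree over $Z$. Its coefficient $c$ in $\Delta$ is less than $\min(1,2/n)$. As $Y-\frac n2\xi$ is numerically a pull-back from $Z$, we have $n\,\xi\cdot Y-Y^2=\frac{n^2}4\xi^2\leq0$. Therefore
\[n\kappa-\tfrac1nY^2\leq K_X\cdot Y<-cY^2 ,\]
and in particular $Y^2<-n^2\kappa$. Let $Z'$ be the normalisation of $Z_1$ in $k(Y)$. By adjunction,
\[K_{Z'}\cdot h\leq(K_X+Y)\cdot Y<(1-c)Y^2<0 .\]
Since $\kappa\geq0$, the map $Z'\to Z_1$ is inseparable. Hence $n\geq p$, and $K_{Z'}\cdot h<-(p-2)n\kappa$.

\step2 Let $\widetilde Z\to Z_1$ be the minimal resolution, and write $K_{\widetilde Z}+B$ for the pull-back of $K_{Z_1}$. By Theorem \ref{t-bb} on $Z'$, a very general point of $\widetilde Z$ lies on a rational curve $C$ with
\[(K_{\widetilde Z}+B)\cdot C<\frac3{p-2}\leq\frac1{23}.\]
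So $K_{\widetilde Z}\cdot C=0$ and $B\cdot C<\frac1{23}$. As there are no quasi-elliptic fibrations, the minimal model $S$ of $\widetilde Z$ is a K3 or an Enriques surface. Moreover $C$ is disjoint from the exceptional locus of $\widetilde Z\to S$, and $C^2\geq2$. If $B=0$, then $\widetilde Z=S$, and $K_{Z'}\cdot h<0$ contradicts Lemma \ref{l-k3}.

\step3 Suppose that $B\neq0$. The nef divisor $K_{\widetilde Z}+B$ is numerically non-trivial, so $B\cdot C>0$. An exceptional curve of positive canonical degree has coefficient at least $\frac13$ in $B$, and at least $\frac25$ if it meets an exceptional $(-2)$-curve. So $C$ meets a $(-2)$-curve of $B$. This curve does not lie over a rational double point, so a chain of exceptional $(-2)$-curves joins it to a curve $N$ with coefficient $b\geq\frac25$. In particular $N\cdot C=0$.

A curve of canonical degree zero that is not contracted to a point of $S$ is disjoint from the exceptional locus of $\widetilde Z\to S$. Following the chain, we see that $N$ is not contracted.

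We now work on $S$, where the image $B_S$ of $B$ is nef. The curves orthogonal to $C$ form ADE configurations of total rank at most $21$. On the one containing $N$, let $\varpi\geq0$ be the $\Q$-divisor of degree $-1$ on $N$ and of degree $0$ on the other components. The diagonal entries of an inverse Cartan matrix of rank at most $21$ are at most $30$, so $-\varpi^2\leq30$. If $E$ is a curve with $\delta=E\cdot C>0$, its projection to the negative definite space $C^\perp$ has square at least $-2-\delta^2/2\geq-\frac52\delta^2$. By the Cauchy--Schwarz inequality, $E\cdot\varpi\leq\sqrt{75}\,\delta$. Hence
\[0\leq B_S\cdot\varpi\leq-b+\sqrt{75}\,B\cdot C<-\frac25+\frac{\sqrt{75}}{23}<0,\]
a contradiction.
\end{proof}

\subsection{Log Fano contractions over any base}

\begin{proof}[Proof of Theorem \ref{t-main}]
For $\dim Z\geq1$ this is \cite[Theorem 1.2]{Ber20}. Let $\dim Z=0$. After base change, $Z=\Spec k$ with $k$ algebraically closed and uncountable. A crepant $\Q$-factorial terminal model of $(X,\Delta)$ exists by \cite{Bir16}, and it is of Fano type. By \cite{BW17}, an MMP for its canonical divisor ends with a Mori fibre space $X'\to T$. The threefold $X'$ is again $\Q$-factorial, terminal and of Fano type.

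All these threefolds have rational singularities, so $H^i(X,\MO_X)\simeq H^i(X',\MO_{X'})$. By \cite[Corollary 1.5]{ABL22}, a numerically trivial line bundle descends along every log Fano contraction with base of positive dimension. So it suffices to prove both assertions for $X'$.

If $\dim T\geq1$, then $H^i(X',\MO_{X'})\simeq H^i(T,\MO_T)$ by \cite[Theorem 1.2]{Ber20}, and numerically trivial line bundles come from $T$. The base $T$ is either $\PP^1$ or, by Theorem \ref{t-conic}, a rational surface with rational singularities. Both assertions follow.

If $\dim T=0$, the vanishing is Theorem \ref{t-terminal}(1). Let $L$ be a numerically trivial Cartier divisor. Then $\chi(L)=\chi(\MO_{X'})=1$, and $h^2(L)=h^1(K_{X'}-L)=0$ by Theorem \ref{t-terminal}(2). So $L$ has a section and is trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-bpf}]
This is \cite[Corollary 1.5]{ABL22} unless $\dim Z=0$ and $L\equiv0$. In that case $-(K_X+\Delta)$ is nef and big, and $L\sim0$ by Theorem \ref{t-main}.
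\end{proof}

\section{A pathological example in characteristic seven}\label{s-example}

We check that the case $\dim Z=0$ needs a stronger hypothesis than $p>5$.

\begin{prop}
Over an algebraically closed field $k$ of characteristic $7$ there is a klt Fano threefold $X$ with $H^2(X,\MO_X)\neq0$.
\end{prop}

\begin{proof}
Let $R=k[w,x,y,z]$, with degrees $1,1,2,3$. Consider the derivation of degree one
\[\delta=w^2\partial_w+y\,\partial_x+z\,\partial_y+(y^2+4x^2y+2x^4)\,\partial_z .\]
One computes
\begin{align*}
\delta^4x&=2yz+xy^2+4x^2z+x^3y,\\
\delta^5x&=2z^2+3y^3+3xyz+x^2y^2+x^3z+6x^4y+x^6,\\
\delta^6x&=2y^2z+3xz^2+5xy^3+2x^3y^2+2x^5y+2x^7,
\end{align*}
and $\delta^7x=\delta^7w=0$. So $\delta^7=0$. Since $\delta$ vanishes only at the origin, it defines an $\alpha_7$-torsor $\pi\colon V=\mathbb A^4\setminus\{0\}\to U$, and $U$ is smooth. Let $X=U/\mathbb G_m=\Proj R^\delta$. Only finitely many orbits have non-trivial stabiliser: those over the singular points of $\PP(1,1,2,3)$, and those along which $\delta$ is proportional to the Euler field. Hence $X$ has isolated quotient singularities by groups $\mu_n$, and it is klt.

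The map $\delta^6$ is an invariant generator of $\mathcal Hom(\pi_*\MO_V,\MO_U)$ of degree $6$. By duality, the volume form of $V$, which has degree $7$, corresponds to a generator $\gamma$ of $\pi^*\omega_U$ of degree one, with $\delta\gamma=(\operatorname{div}\delta)\gamma=2w\gamma$. So $K_X$ pulls back to $\MO(-1)$ on $\PP(1,1,2,3)$, and $X$ is Fano. Consider the exact sequence
\[0\to\omega_U\to\pi_*\pi^*\omega_U\xrightarrow{\ \delta\ }\ker\delta^6\to0 .\]
We have $\delta^6\gamma=7!\,w^6\gamma=0$, and $\pi^*\omega_U$ has no global section of degree zero. Thus $\gamma$ gives a non-zero class in the degree zero part of $H^1(U,\omega_U)$. This part is $H^1(X,\omega_X)$, the dual of $H^2(X,\MO_X)$.
\end{proof}

\end{document}
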